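\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\sc Proof:}}{\hfill$\Box$\vspace{2ex}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\FF}{\mathbb F}

\begin{document}

\begin{center}
{\large Semisimple orbits and card shuffling: one bijection for all Weyl groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent AMS Subject Classifications: 20G40, 20F55

\begin{abstract}
A semisimple orbit on the Lie algebra of a split finite group of Lie type
determines a conjugacy class of the Weyl group $W$. Fulman conjectured that for
a uniformly chosen orbit this class is distributed as under the card-shuffling
measure $M_{W,q}$. By three separate arguments he proved this for the identity
class in all types, for all classes in type $A$, and for all classes in type
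$B$. Here one short bijection proves it for all classes in all types. The
non-negativity of $M_{W,q}$, which was also conjectured, is recovered for types
$A$ and $B$ and is shown to fail for type $D_4$.
\end{abstract}

\section{The Signed Measures $M_{W,q}$ and Earlier Work} \label{definition}

This section recalls the measures $M_{W,q}$ of Fulman \cite{F1} and describes
what is known about their relation to semisimple orbits. Our goal is Theorem
\ref{main}, which contains the main results (Theorems 6, 7 and 8) of \cite{F1}.

Let $W$ be a Weyl group of rank $r$, with roots $R$, positive roots $R^+$ and
simple roots $\Pi$. For $J \subseteq \Pi$ let $R_J$ be the set of roots in the
span of $J$, and let $W_J$ be the group generated by their reflections. The set
$X_J=\{w \in W: w(J) \subseteq R^+\}$ contains exactly one element of each coset
$wW_J$. Two standard facts about signs will be used (see Chapter 1 of Humphreys
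\cite{H}).

\begin{itemize}
\item[(S1)] An element of $X_J$ preserves the sign of every root in $R_J$.
\item[(S2)] An element of $W_J$ permutes $R_J$ and preserves the sign of every
root outside $R_J$.
\end{itemize}

Write $J \sim K$ if some element of $W$ maps $J$ onto $K$, and let $\lambda_K$
be the equivalence class of $K$ among subsets of $\Pi$. Put
\[ \nu_K^J = |\{w \in X_J : w(K) \subseteq \Pi\}| \quad \mbox{if } K \subseteq J,
\qquad \nu_K^J=0 \quad \mbox{otherwise}. \]
This is a triangular matrix with positive diagonal. The elements $e_K$ of
Bergeron, Bergeron, Howlett, and Taylor \cite{BBHT} are the solutions in
$\mathbb Q[W]$ of
\[ x_J = \sum_{K} \nu_K^J \frac{e_K}{|\lambda_K|},
\qquad \mbox{where } x_J=\sum_{w \in X_J} w. \]

\noindent {\bf Definition} (Fulman \cite{F1}) For $q \neq 0$, let $M_{W,q}(w)$
be the coefficient of $w$ in
\[ M_{W,q} = \sum_{K \subseteq \Pi} q^{-|K|} \frac{e_K}{|\lambda_K|}. \]

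\noindent {\bf Remarks}

\begin{enumerate}

\item In \cite{F1} the identity class is handled by an orbit count of Lehrer
\cite{L} and the Shephard-Todd formula. Type $A$ is reduced to a theorem of
Diaconis, McGrath, and Pitman \cite{DMP}, which rests on the necklace bijection
of Gessel and Reutenauer \cite{GR}. Type $B$ uses Reiner's bijection for signed
ornaments \cite{R} and enumerations of necklaces and of even polynomials. The
revised version \cite{F2} replaces these enumerations by normal bases, but keeps
the three cases and the appeals to \cite{L}, \cite{DMP} and \cite{R}. It leaves
the other types as a problem. None of these results is used below.

\item The bijection of Theorem \ref{bijection} combines two old ideas. One is
that a normal basis turns the Frobenius map into a cyclic shift; this is
classical, and is applied to one irreducible polynomial at a time in \cite{F2}.
The other is the lexicographic ordering of periodic words in \cite{GR}. What is
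new is to apply both directly to a Cartan subalgebra and its roots. Then no
polynomial is factored, no element of $W$ is split into cycles, and the type of
$W$ plays no role.

\item The closest work for general $W$ is cohomological. Petersen and Tosteson
\cite{PT} equip each point with a chamber for its stabilizer, a device also used
below. By the Grothendieck-Lefschetz formula on a non-separated algebraic space,
they express the distribution of Frobenius classes through the cohomology of the
complement of a subspace arrangement. Brauner \cite{Br} relates the same
cohomology to the idempotents of \cite{BBHT}. Together these papers suggest
another, much less elementary, route to the first part of Theorem \ref{main}.

\end{enumerate}

\section{Formulas for $M_{W,q}$ in Terms of the $x_J$} \label{formulas}

This section expands $M_{W,q}$ in the elements $x_J$. Define numbers $b_J$ by
the triangular system
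\begin{equation} \label{system}
\sum_{J} \nu_K^J \, b_J = q^{r-|K|} \qquad (K \subseteq \Pi).
\end{equation}
Multiplying by $e_K/|\lambda_K|$ and summing over $K$ gives
\begin{equation} \label{expand}
q^r M_{W,q} = \sum_J b_J x_J.
\end{equation}

Lemma \ref{orbits} interprets sums of the $b_J$ as numbers of orbits. The fixed
point count in its proof goes back to \cite{BBHT}.

\begin{lemma} \label{orbits} Let a $W$-set consist of $a_J$ copies of $W/W_J$
for each $J \subseteq \Pi$. Suppose that $W_L$ fixes exactly $q^{r-|L|}$ of its
points for each $L \subseteq \Pi$. Then
$\sum_{J \in \lambda} a_J = \sum_{J \in \lambda} b_J$ for every equivalence
class $\lambda$.
\end{lemma}

\begin{proof}
Let $f(L,J)$ be the number of fixed points of $W_L$ on $W/W_J$. It depends only
on the classes of $L$ and $J$. For $w \in X_J$, the coset $wW_J$ is fixed
exactly when $L \subseteq w(R_J)$. By (S1) every positive root in $w(R_J)$ is a
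sum of positive roots from $w(J)$, so this condition says that $L=w(K)$ for some
$K \subseteq J$. Averaging over the class of $L$ gives
\[ f(L,J) = \frac{1}{|\lambda_L|} \sum_{K \sim L} \nu_K^J. \]
Hence by (\ref{system}) and the hypothesis,
\[ \sum_J f(L,J)\, b_J = q^{r-|L|} = \sum_J f(L,J)\, a_J. \]
Now $f(L,J) \neq 0$ exactly when $L$ is equivalent to a subset of $J$. So as a
matrix indexed by classes $f$ is triangular and invertible, and the lemma
follows.
\end{proof}

Lemma \ref{AB} is needed only for non-negativity. It is also visible in the
formulas of Bayer and Diaconis \cite{BD} and Bergeron and Bergeron \cite{BB}.

\begin{lemma} \label{AB} If $W$ has type $A_r$ or $B_r$, then $b_J$ depends only
on $|J|$.
\end{lemma}

\begin{proof}
View $W$ as the permutations of $\{0,\ldots,r\}$, or as the permutations of
$\{-r,\ldots,r\}$ which commute with negation. The $i$th simple root is sent to
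a negative root when $w(i)<w(i-1)$, and to a simple root when $w(i)=w(i-1)+1$.
For each $i$ indexing a root of $K$, join $i-1$ to $i$, and in type $B$ also
$-i$ to $1-i$. Then $w(K) \subseteq \Pi$ says that $w$ moves each of the
resulting blocks by a translation. Such a $w$ amounts to a permutation,
respectively a signed permutation, of the blocks. This is an arbitrary element
of the group of the same type and rank $r-|K|$, and the descents of $w$ are its
descents. Thus $\sum_{|J|=j} \nu_K^J$ depends only on $j$ and $|K|$. The lemma
follows from (\ref{system}) by downward induction on $|K|$.
\end{proof}

\section{A Bijection for Semisimple Orbits} \label{semisimple}

This section lists the rational semisimple orbits explicitly and deduces the
main theorem.

The hypotheses are those of \cite{F1}. The group $G$ is connected, semisimple,
simply connected and split over $\FF_q$, with Frobenius map $F$ and Weyl group
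$W$. Its Lie algebra contains the Lie algebra
$\ft=\ft^F \otimes \overline{\FF}_q$ of a split maximal torus $T$. The action of
$W$ on $\ft$ commutes with $F$, and the roots give linear forms on $\ft$ defined
over $\FF_q$. The characteristic is assumed to be good, so that it divides no
non-zero coefficient of a root in the basis $\Pi$. It is also assumed to be
regular: the ranked intersection lattice of the root hyperplanes survives
reduction, that is, every set of roots has the same rank in $\ft^*$ as over
$\mathbb R$.

For $y \in \ft$ put $R_y=\{\alpha \in R: \alpha(y)=0\}$ and
$R_y^+=R_y \cap R^+$. We take the following from the theory of algebraic groups
(Springer and Steinberg \cite{SS}; Section 3 of Steinberg \cite{St}). Each
semisimple adjoint orbit meets $\ft$ in exactly one $W$-orbit. The centralizer
$C_G(y)$ is connected and reductive with root system $R_y$. Its Weyl group is
the stabilizer $W_y$, which therefore acts simply transitively on the positive
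systems of $R_y$.

Let $c$ be a rational (that is, $F$-stable) semisimple orbit. Take an $F$-fixed
point of $c$ and a maximally split torus of its centralizer, meaning an
$F$-stable maximal torus lying in an $F$-stable Borel subgroup of the
centralizer. If this torus is $gTg^{-1}$, then $\Phi(c)$ denotes the conjugacy
class of the image of $g^{-1}F(g)$ in $W$ (see \cite{F1}, \cite{L}, and
Proposition 3.3.3 of Carter \cite{C}). Conjecture 1 of \cite{F1} asserts that
$\Phi$ and $M_{W,q}$ induce the same measure on conjugacy classes, and that
$M_{W,q}$ is non-negative.

Lemma \ref{phi} translates the definition of $\Phi$ into the language of roots.

\begin{lemma} \label{phi} Suppose that $y \in \ft$ and $w \in W$ satisfy
$wF(y)=y$ and $w(R_y^+)=R_y^+$. Then the orbit $c$ of $y$ is rational and
$w \in \Phi(c)$.
\end{lemma}

\begin{proof}
By Lang's theorem there is a $g \in G$ such that $n=g^{-1}F(g)$ normalizes $T$
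and represents $w$. Let $B \supseteq T$ be the Borel subgroup of $C_G(y)$ with
roots $R_y^+$. Applying $F$ and then conjugating by $n$ preserves each of $y$,
$T$ and $B$. So their conjugates by $g$ are $F$-stable, and $gTg^{-1}$ is
maximally split in the centralizer of $\mathrm{Ad}(g)y$.
\end{proof}

By regularity $R_y$ contains all roots in its real span, so it is the set of
roots orthogonal to some real vector. Moving this vector into the closed
fundamental chamber shows that $R_y$ is $W$-conjugate to some $R_J$. We may
therefore choose a set $\Omega$ of representatives for the $W$-orbits on $\ft^F$
such that each $v \in \Omega$ has
\[ R_v=R_{J(v)}, \qquad W_v=W_{J(v)} \]
for some $J(v) \subseteq \Pi$. Let $N=|W|$, and choose a normal basis
$\{\theta^{q^i}: i \in \mathbb Z/N\}$ of $\FF_{q^N}$ over $\FF_q$.

\vspace{1ex}

\noindent {\bf Definition} For $v \in \ft^F$ and $w \in W$, let
\[ y(v,w) = \sum_{i \in \mathbb Z/N} \theta^{q^i} \, w^i v \ \in \ \ft. \]

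\begin{theorem} \label{bijection} Sending $(v,w)$ to the orbit $c$ of $y(v,w)$
is a bijection from the pairs with $v \in \Omega$ and $w \in X_{J(v)}$ to the
rational semisimple orbits. Both sets have $q^r$ elements, and $w \in \Phi(c)$.
\end{theorem}

\begin{proof}
Let $J=J(v)$ and $y=y(v,w)$. Shifting the index $i$ gives $wF(y)=y$. Since the
$\theta^{q^i}$ are independent over $\FF_q$,
\[ R_y = \{\alpha \in R: w^i \alpha \in R_J \mbox{ for all } i\}. \]
This is a $w$-stable subset of $R_J$, so $w(R_y^+)=R_y^+$ by (S1). By Lemma
\ref{phi}, $c$ is rational and $w \in \Phi(c)$.

Next we prove injectivity. Let $y'=y(v',w')$ come from a second pair, and
suppose that $y'=gy$ with $g \in W$. After multiplying $g$ on the left by an
element of $W_{y'}$, we may assume that $g(R_y^+)=R_{y'}^+$. Comparing
coefficients gives $gw^iv=(w')^iv'$ for all integers $i$. The case $i=0$ shows
that $v'=v$, and then
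\[ g_i = (w')^i g w^{-i} \in W_v = W_J \quad \mbox{for all } i. \]
Take a positive root $\alpha \notin R_y$, and let $m \geq 0$ be least with
$w^m\alpha \notin R_J$. Consider the two sequences
\[ \alpha,\ w\alpha,\ \ldots,\ w^m\alpha \qquad \mbox{and} \qquad
g\alpha,\ w'g\alpha,\ \ldots,\ (w')^m g\alpha. \]
The element $g_i$ carries $w^i\alpha$ to $(w')^ig\alpha$. So by (S2), in both
sequences all terms before the last lie in $R_J$, and the two last terms have
the same sign. By (S1) the sign is constant along each sequence. Hence $g\alpha$
is positive. As $g$ also keeps $R_y^+$ positive, $g=1$. Now $w'w^{-1}$ fixes $y$
and preserves $R_y^+$, so $w'=w$.

It remains to count. The number of pairs is
$\sum_{v \in \Omega} |W/W_v| = |\ft^F| = q^r$. For any $w \in W$ we have
$(wF)^N=F^N$, so a solution $y \in \ft$ of $wF(y)=y$ can be expanded in the
normal basis. Comparing coefficients, the solutions are the $q^r$ points
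$y(u,w)$ with $u \in \ft^F$. Thus $wF(y)=y$ has $|W|q^r$ solutions $(w,y)$. An
$F$-stable $W$-orbit in $\ft$ accounts for $|W/W_y|\,|W_y|=|W|$ of them, and any
other orbit for none. So there are $q^r$ rational semisimple orbits.
\end{proof}

The main theorem now follows by comparing Theorem \ref{bijection} with Lemma
\ref{orbits}.

\begin{theorem} \label{main} Let $G$ be as above, of any type, and let $c$ be a
uniformly chosen rational semisimple orbit. Then for every conjugacy class $C$
of $W$,
\[ \mathrm{Prob}(\Phi(c)=C) = \sum_{w \in C} M_{W,q}(w). \]
If $W$ has type $A_r$ or $B_r$, then also $M_{W,q}(w) \geq 0$ for all $w \in W$.
\end{theorem}

\begin{proof}
Let $a_J$ be the number of $v \in \Omega$ with $J(v)=J$. By Theorem
\ref{bijection},
\begin{equation} \label{count}
q^r \, \mathrm{Prob}(\Phi(c)=C) = \sum_J a_J \, |X_J \cap C|.
\end{equation}

First, (\ref{count}) implies that $|X_J \cap C|=|X_K \cap C|$ whenever $K=g(J)$
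with $g \in W$. (This is also a consequence of Solomon \cite{So}.) Indeed, by
regularity a generic $v \in \ft$ annihilated by $J$ has $R_v=R_J$, and then
$R_{gv}=R_K$. The assertion does not involve $q$, so in proving it we may
replace $F$ by a power which fixes $v$. Either $v$ or $gv$ may then represent
their orbit in $\Omega$, and the left side of (\ref{count}) does not depend on
the choice.

Second, the $W$-set $\ft^F$ consists of $a_J$ copies of $W/W_J$ for each $J$.
The reflections in a stabilizer $W_v$ are those in the roots of $R_v$. So the
fixed points of $W_L$ are the common zeros of the roots in $L$, and by
regularity there are $q^{r-|L|}$ of them. Lemma \ref{orbits} gives
$\sum_{J \in \lambda} a_J=\sum_{J \in \lambda} b_J$ for each class $\lambda$.

These two observations allow $a_J$ to be replaced by $b_J$ in (\ref{count}). By
(\ref{expand}) the right side becomes $q^r \sum_{w \in C} M_{W,q}(w)$, as
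required. In types $A$ and $B$, Lemma \ref{AB} shows that $b_J$ is the average
of the $a_K$ with $K \sim J$. So $b_J \geq 0$, and $M_{W,q}$ is non-negative by
(\ref{expand}).
\end{proof}

\noindent {\bf Remarks}

\begin{enumerate}

\item Problem 1 of \cite{F2} asks when the equality of Theorem \ref{main} holds,
in very good characteristic, for the hyperplane walk measure
\[ H_{W,q} = \frac{1}{q^r} \sum_J
\frac{\chi_J(q)}{[N_W(W_J):W_J] \, |\lambda_J|} \, x_J. \]
Here $\chi_J$ is the characteristic polynomial of the arrangement which the root
hyperplanes cut on $J^{\perp}$. This measure equals $M_{W,q}$ in types $A$ and
$B$, but not in general \cite{F3}. The answer is that the equality always holds.
A very good prime is regular, since it divides neither the index of connection
nor the order of the torsion of any quotient $\mathbb ZR/\mathbb ZS$ with
$S \subseteq R$ (Section I.4 of \cite{SS}). By M\"obius inversion $\chi_J(q)$
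counts the $v \in \ft^F$ with $R_v=R_J$, and an orbit containing one such point
contains $[N_W(W_J):W_J]$ of them. So the coefficient of $x_J$ in $q^rH_{W,q}$
is the average of the $a_K$ with $K \sim J$, and (\ref{count}) applies.

\item The non-negativity in Theorem \ref{main} does not extend to all types.
Take type $D_4$ and $q=3$, which is good and regular, and let $\beta$ be the
central simple root. Sending $w$ to the face in $K^{\perp}$ of the chamber with
base $w^{-1}(\Pi)$ shows that $\nu_K^J$ counts the regions of $K^{\perp}$ on
which all roots of $J \setminus K$ are positive. Thus (\ref{system}) gives
$b_K=1$ for $|K| \geq 3$. If $|K|=2$ and $\beta \in K$, the plane $K^{\perp}$ is
cut by three lines, so $6b_K+3+3+1=9$ and $b_K=1/3$. The space
$\beta^{\perp}=\{(s,t,t,u)\}$ is cut by the planes $s=\pm t$, $s=\pm u$,
$t=\pm u$, $t=0$ into $32$ regions, of which $6$ satisfy $t>|u|$. By triality,
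\[ 32\, b_{\{\beta\}} + 3 \cdot 16 \cdot \tfrac13 + 3 \cdot 6 + 1 = 27, \]
so $b_{\{\beta\}}=-1/4$. Also $b_{\emptyset}=a_{\emptyset}=0$, because any
vector in $\FF_3^4$ has two coordinates which agree up to sign. Hence
$M_{W,3}(w)=-1/324$ whenever $\beta$ is the only simple root which $w$ keeps
positive.

\end{enumerate}

\end{document}
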